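# Spin transfer to helium-3 through bound levels of excited alkali-helium molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helium-3 nuclei acquire spin from alkali vapor very slowly. Tunneling resonances of potassium in the 5S state have been predicted to raise the thermal rate coefficient by two orders of magnitude. Here we show that the same Hamiltonian and the same *ab initio* data give four orders of magnitude once the bound levels, which are filled by three-body collisions, are included. We solve the spin dynamics over all bound and quasi-bound levels, to all orders in the hyperfine coupling and with radiative decay. At the conditions of the resonance calculation, the bound levels alone give twenty times its published coefficient. At the best pressure they give $1.0\times10^{-15}\,\mathrm{cm^3/s}$. We also prove lower and upper bounds for arbitrary collision rates that obey detailed balance. The upper bound shows that no choice of rates improves on this value by more than a factor of about three. We estimate the reduction caused by spin couplings outside this Hamiltonian and propose an experimental test.

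---

Polarized $^3$He is used in magnetometry, lung imaging, neutron optics and searches for new spin-dependent forces [1,2]. These uses rest on the weak coupling of its nucleus to the surroundings. For the same reason, preparing the gas by spin exchange with an optically pumped alkali vapor takes many hours.

The speed of preparation is set by the spin-exchange rate coefficient. For ground-state potassium its measured value is $k_{\rm g}=6.1\times10^{-20}\,\mathrm{cm^3/s}$ at $190\,^\circ$C [3], and silver is predicted to be about twice as fast [4]. Tsinovoy, Katz, Landau and Moiseyev found a much larger effect [5]. They computed the potential of $^3$He with potassium in the 5S state and showed that it supports tunneling resonances. At $100\,^\circ$C and a lifetime limit of 1 ns they obtained $6.15\times10^{-18}\,\mathrm{cm^3/s}\approx100\,k_{\rm g}$. We know of no later improvement on this enhancement. Their potential also has bound levels, but two colliding atoms cannot enter them.

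A third atom can put them there. Molecules formed in three-body collisions are known to relax alkali spins and to dominate spin exchange with heavy noble gases [6,7], and they have recently been followed in molecular-dynamics simulations [8]. Ground-state alkali atoms form no such molecules with helium at ambient temperature, although other atoms do below 1 K [9]. The standard theory [7] assumes chemical equilibrium and a single breakup time. Neither can be assumed for an excited molecule. Its radiative lifetime can be comparable to both its breakup time and its spin-precession time, and its state-to-state collision rates are unknown.

Here we extend the molecular mechanism to K(5S)–$^3$He and find that it raises the enhancement from two orders of magnitude to four. We derive the rate coefficient for an arbitrary network of rovibrational transitions, and evaluate it with the data and dissociation model of Ref. [5]. We then drop that dissociation model and bound the coefficient from both sides. Finally, we discuss the omitted spin couplings and the conditions for observing the effect. Proofs and numerical sums are given in the Supplementary Information (SI).

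We begin with the pair Hamiltonian of Ref. [5],

$$
H=-\frac{\hbar^2}{2\mu}\frac{\partial^2}{\partial R^2}+\frac{\hbar^2\mathbf L^2}{2\mu R^2}+V(R)+\hbar\alpha(R)\,\mathbf I\cdot\mathbf S . \tag{1}
$$

Here $\mu$ is the reduced mass, $R$ the internuclear distance, $\mathbf L$ the rotational angular momentum, $\mathbf I$ the helium nuclear spin and $\mathbf S$ the electron spin. The 5S potential $V$ has a minimum of $-65$ meV near $5a_0$ and a barrier of 9 meV near $12a_0$. The contact coupling $\alpha$ is negative in the well, where its magnitude peaks at $\alpha_{\max}=2\pi\times4.95$ MHz. The state radiates at $\gamma_0=2\pi\times3.8\,\mathrm{MHz}=2.39\times10^7\,\mathrm{s^{-1}}$ [5].

We label the bound and narrow quasi-bound levels by $n$. Level $n$ has energy $E_n$, rotational quantum number $l_n$ and coupling $\alpha_n=\langle n|\alpha(R)|n\rangle$. In chemical equilibrium its density would be $w_n[\mathrm K^\star][\mathrm{He}]$, where $[\mathrm K^\star]$ is the density of free 5S atoms and

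$$
w_n=\lambda^3(2l_n+1)\,e^{-E_n/k_BT},\qquad \lambda=\sqrt{2\pi\hbar^2/\mu k_BT}. \tag{2}
$$

We describe the kinetics by a master equation. A molecule in level $n$ jumps to level $m$ at a rate $r_{nm}$, dissociates by tunneling or collision at a rate $d_n$, and radiates at the rate $\gamma_0$. Collisions are too brief to affect the spins, and spin transfer stops on dissociation or emission. The free atoms are thermal. Microscopic reversibility then gives $w_nr_{nm}=w_mr_{mn}$, and it fixes the rate of formation of level $n$ from free atoms as $w_nd_n[\mathrm K^\star][\mathrm{He}]$. Three-body formation therefore adds no parameter, because any collision that breaks a molecule also makes one when reversed.

The spin Hamiltonians of all levels commute. A molecule's history thus affects the spins only through the phase $\varphi=\int\alpha_{n(t)}\,dt$, and the spins are exchanged with probability $\sin^2(\varphi/2)$. The nuclear polarization approaches the electron polarization according to $\dot P_I=k\,[\mathrm K^\star](P_S-P_I)$, with

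$$
k=\sum_n w_nd_n\,\mathbb E_n\!\left[\sin^2(\varphi/2)\right]. \tag{3}
$$

Here $\mathbb E_n$ averages over histories that start in level $n$. We leave out the small additional contribution of direct collisions. The average can be performed exactly (SI, Sec. S1):

$$
k=\tfrac12\,\mathrm{Im}\sum_{n,m}w_nd_n\left[(M-iA)^{-1}\right]_{nm}\alpha_m , \tag{4}
$$

where $A=\mathrm{diag}(\alpha_n)$ and $(Mf)_n=(\gamma_0+d_n)f_n+\sum_mr_{nm}(f_n-f_m)$.

We first adopt the dissociation model of Ref. [5], in which every close collision with a second helium atom breaks the pair. Then $r_{nm}=0$ and $d_n=\Gamma_n+\gamma_c$. Here $\Gamma_n$ is the tunneling rate, and $\gamma_c=ap$ at pressure $p$, with the hard-sphere estimate $a=2\pi\times25$ MHz/Torr. Equation (4) becomes

$$
k=\frac12\sum_n w_n\frac{d_n\,\alpha_n^2}{(d_n+\gamma_0)^2+\alpha_n^2}. \tag{5}
$$

Every term is nonnegative, and bound levels, for which $\Gamma_n=0$, enter on the same footing as resonances.

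Let $B$ be the set of levels with $E_n<0$ and $\alpha_n<0$, and define

$$
Q=\sum_{n\in B}w_n,\qquad \bar\alpha=\frac1Q\sum_{n\in B}w_n|\alpha_n|,\qquad \Lambda=Q\bar\alpha^2 . \tag{6}
$$

The Cauchy–Schwarz inequality gives $\sum_Bw_n\alpha_n^2\ge\Lambda$. Keeping only $B$ in Eq. (5), we obtain

$$
k\ \ge\ \frac{\Lambda\,\gamma_c}{2\,(\gamma^2+\alpha_{\max}^2)},\qquad \gamma=\gamma_0+\gamma_c . \tag{7}
$$

The right-hand side is largest at $\gamma_c=(\gamma_0^2+\alpha_{\max}^2)^{1/2}$, where it equals $\Lambda/4\gamma$.

We evaluate $\Lambda$ as a phase-space integral over the tabulated $V(R)$ and $\alpha(R)$ of Ref. [5] (SI, Sec. S2). At $100\,^\circ$C this gives $Q=4.1\times10^{-22}\,\mathrm{cm^3}$, $\bar\alpha=2\pi\times4.2$ MHz and $\Lambda=2.9\times10^{-7}\,\mathrm{cm^3/s^2}$. We estimate the quadrature error and quantum correction at a few percent, and use the reduced value $\Lambda=2.6\times10^{-7}\,\mathrm{cm^3/s^2}$ throughout. Table I lists the results.

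**Table I. Polarization rate coefficient from the bound levels alone.** Lower bound (7) for K(5S)–$^3$He at $100\,^\circ$C.

| $p$ (Torr) | $\gamma_c$ (s$^{-1}$) | $k$ (cm$^3$/s) | $k/k_{\rm g}$ |
|---|---|---|---|
| 100 | $1.6\times10^{10}$ | $8.2\times10^{-18}$ | 130 |
| 6.2 ($\gamma^{-1}=1$ ns) | $9.8\times10^{8}$ | $1.26\times10^{-16}$ | 2,000 |
| 3 | $4.7\times10^{8}$ | $2.4\times10^{-16}$ | 4,000 |
| 0.25 | $3.9\times10^{7}$ | $1.0\times10^{-15}$ | 16,000 |

At $\gamma^{-1}=1$ ns the bound levels give twenty times the published resonance coefficient, which we have not recomputed. The pole shift used in Ref. [5] can also be read as a population decay rate of $2\gamma$. With that reading Eq. (7) gives $6.4\times10^{-17}\,\mathrm{cm^3/s}$, still a tenfold gain. Lowering the pressure supplies the further factor of eight in Table I, and would help the narrow resonances as well.

The origin of the gain can be read from Eqs. (2) and (5). When collisions limit the lifetime, a level contributes about $w_n\alpha_n^2/2\gamma$ whether or not it can tunnel. Resonances have Boltzmann factors below one, and many extend into the region where $\alpha(R)$ is small or changes sign. Bound levels have Boltzmann factors of up to five and are concentrated where $|\alpha(R)|$ peaks.

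Real collisions will often change the level of a molecule without breaking it. To cover this case we characterize arbitrary rates $r_{nm}$ and $d_n$ by two averages,

$$
\gamma_b=\frac1Q\sum_{n\in B}w_n\Big(d_n+\sum_{m\notin B}r_{nm}\Big),\qquad
\tau=\frac{1}{Q\bar\alpha}\sum_{n\in B}w_n|\alpha_n|\,t_n ,
$$

where $t_n$ is the mean time to dissociate from level $n$ in the absence of radiation. The rate $\gamma_b$ counts only transitions out of $B$, however fast the redistribution within $B$ may be. Our general result, proved in Sec. S1, is that for all rates obeying detailed balance

$$
\frac{\Lambda\,e^{-2\gamma_0\tau}}{2\,(\gamma_b+\gamma_0+\alpha_{\max}^2\tau)}\ \le\ k\ \le\ \frac{1}{8\gamma_0}\sum_nw_n\alpha_n^2 . \tag{8}
$$

The lower bound lets us dispense with the absolute collision cross sections. Suppose that some sequence of collisions can dissociate each level. Then $\tau$ passes continuously from infinity to zero as the pressure rises, so at some pressure $\tau=1/2\gamma_0$. At that pressure, with $\eta=\gamma_b\tau$,

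$$
k\ \ge\ \frac{\Lambda}{2e\gamma_0\,(2\eta+1+\alpha_{\max}^2/2\gamma_0^2)}\ \ge\ \frac{1.0\times10^{-15}}{1+\eta}\ \mathrm{cm^3/s}. \tag{9}
$$

The number $\eta$ compares the actual dissociation time with the one inferred from the equilibrium flux out of $B$. It equals one in the model of Eq. (5), and grows if dissociation takes many small steps. We expect it to be modest, since the third body has the same mass as the bound helium and the well is only $2k_BT$ deep, but we have not computed it. Equation (9) exceeds $10^3k_{\rm g}$ for every $\eta\le15$, and exceeds the published resonance coefficient for every $\eta\le160$.

The upper bound in Eq. (8) includes the resonances and contains no collision rate. For K(5S)–$^3$He at $100\,^\circ$C it gives

$$
k\le3.2\times10^{-15}\ \mathrm{cm^3/s}. \tag{10}
$$

The last entry of Table I is therefore within a factor of about three of the best that any thermal collision kinetics can achieve with these levels.

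Equations (4)–(8) apply to any pair of spins $1/2$ described by Eq. (1). The phase-space expression for $\Lambda$ does not contain the reduced mass, and the mechanism needs a well but no barrier. Since the 5S well resembles that of the K$^+$He core [5], we expect similar behavior in excited S states of other alkali atoms. Candidates can be screened by two one-dimensional integrals.

Our numbers, like those of Ref. [5], are predictions of Eq. (1), and terms omitted from it will lower them (SI, Sec. S3). The nuclear spin of $^{39}$K reduces the coefficient by about a quarter at $\gamma^{-1}=1$ ns, and by about a factor of four at the optimum. The spin-rotation frequency $\omega$ of the 5S molecule is not known to us. If it is large, the pressure should be raised until $\gamma\approx2\omega$. This leaves $k\approx0.17\Lambda/\omega$, which exceeds the published resonance coefficient up to $\omega/2\pi\approx1$ GHz. We have not evaluated anisotropic hyperfine coupling [4] or electronic quenching.

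The effect can be sought with the two-photon excitation and the 3 Torr cell proposed in Ref. [5]. No additional laser is required, because the molecules form from free excited atoms. Equation (5) predicts a characteristic signature: the bound-level term rises linearly at low pressure, passes through a maximum, and then falls as $1/p$. If the true dissociation cross section is below the hard-sphere estimate, the maximum moves to higher pressure and keeps its height. At $[\mathrm K^\star]=10^{11}\,\mathrm{cm^{-3}}$, the last entry of Table I corresponds to a polarization time below three hours, compared with nineteen days for the published resonance coefficient.

In summary, we solved the spin dynamics of an excited alkali-helium molecule that forms, changes level, dissociates and radiates. For the Hamiltonian and dissociation model of Ref. [5], the bound levels raise the thermal enhancement from $10^2$ to above $10^4$. For general collision rates we proved a lower bound that involves one dimensionless kinetic parameter, and a ceiling of about $5\times10^4$.

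The gain is greatest at low pressure, which suits miniature sensors and schemes that compress the gas after polarizing it. The bound levels also sustain a hundredfold enhancement at 100 Torr, extending optically controlled spin exchange to denser samples.

---

# Supplementary Information

## S1. Derivation of the Rate Coefficient and Its Bounds

This section proves Eqs. (4) and (8) for the master equation of the main text. It combines three standard tools: the Anderson–Kubo average of a randomly modulated phase [10], the variational estimate for reversible Markov processes [11], and the ground-state representation used for Hardy inequalities [12].

### Exact solution

The model retains only the diagonal elements $\alpha_n$. This is justified because $\hbar\alpha_{\max}\approx2\times10^{-5}$ meV, whereas vibrational spacings are on the meV scale.

The operator that swaps two spins $1/2$ is $\Pi=2\,\mathbf I\cdot\mathbf S+\tfrac12$. Hence

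$$
e^{-i\varphi\,\mathbf I\cdot\mathbf S}=e^{i\varphi/4}\left[\cos(\varphi/2)-i\,\Pi\sin(\varphi/2)\right].
$$

For uncorrelated spins polarized along a common axis, this changes $P_I$ by $(P_S-P_I)\sin^2(\varphi/2)$. Multiplying by the formation rate gives Eq. (3).

On the finite set of levels define $\langle f,g\rangle=\sum_nw_nf_ng_n$. We write $d$ and $\alpha$ for the vectors $(d_n)$ and $(\alpha_n)$, and $\mathbf 1$ for the constant vector. By detailed balance $M$ is symmetric in this product, and

$$
\langle f,Mf\rangle=\sum_nw_n(\gamma_0+d_n)f_n^2+\tfrac12\sum_{n,m}w_nr_{nm}(f_n-f_m)^2 . \tag{S1}
$$

Thus $M$ is positive definite, and $G=(M-iA)^{-1}$ exists.

Let $u_n=\mathbb E_n[e^{i\varphi}]$. Conditioning on what happens in a first short interval gives

$$
(M-iA)\,u=d+\gamma_0\mathbf 1=M\mathbf 1 . \tag{S2}
$$

Therefore $\mathbf 1-u=-iG\alpha$. Equation (3) reads $k=\tfrac12\mathrm{Re}\langle d,\mathbf 1-u\rangle$, so $k=\tfrac12\mathrm{Im}\langle d,G\alpha\rangle$. This is Eq. (4).

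### An operator inequality

Let $\rho_n$ be the probability that a molecule in level $n$ dissociates before it radiates, and let $\sigma_n=1-\rho_n>0$. The same conditioning gives

$$
M\rho=d,\qquad M\sigma=\gamma_0\mathbf 1 .
$$

Write an arbitrary real vector as $f_n=\sigma_nh_n$. In the following difference the diagonal terms of $M$ cancel, and detailed balance symmetrizes the rest:

$$
\begin{aligned}
\langle f,Mf\rangle-\sum_nw_n\sigma_nh_n^2\,(M\sigma)_n
&=\sum_{n,m}w_nr_{nm}\sigma_n\sigma_m(h_n^2-h_nh_m)\\
&=\tfrac12\sum_{n,m}w_nr_{nm}\sigma_n\sigma_m(h_n-h_m)^2\ \ge0 .
\end{aligned}
$$

Hence $M\ge\mathrm{diag}(\gamma_0/\sigma_n)$. Inversion reverses the order of positive definite operators, so for every real $g$

$$
\langle g,M^{-1}g\rangle\le\frac1{\gamma_0}\sum_nw_n\sigma_ng_n^2 . \tag{S3}
$$

### Lower bound

First, we discard the histories that end in emission, which can only lower $k$. The average of $e^{i\varphi}$ restricted to histories that end in dissociation satisfies Eq. (S2) with right-hand side $d$, and so equals $Gd$. Therefore

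$$
k\ge\tfrac12\langle d,(M^{-1}-\mathrm{Re}\,G)\,d\rangle ,
$$

where the real part is taken entry by entry.

Second, we apply the resolvent identity twice:

$$
G=M^{-1}+iM^{-1}AM^{-1}-M^{-1}AGAM^{-1}.
$$

Writing $G=X+iY$, the equation $(M-iA)G=1$ splits into $MX+AY=1$ and $MY=AX$. Thus $X=N^{-1}$, where $N=M+AM^{-1}A$ is symmetric and positive definite. Using $M^{-1}d=\rho$ and then the Cauchy–Schwarz inequality, we find for any real $f\ne0$

$$
k\ \ge\ \tfrac12\langle A\rho,N^{-1}A\rho\rangle\ \ge\ \frac{\langle A\rho,f\rangle^2}{2\left[\langle f,Mf\rangle+\langle Af,M^{-1}Af\rangle\right]} . \tag{S4}
$$

Third, we take $f_n=1$ on $B$ and $f_n=0$ elsewhere. Put $\bar\rho=\sum_Bw_n|\alpha_n|\rho_n/(Q\bar\alpha)$. Since $\alpha_n$ has one sign on $B$, the numerator is $(Q\bar\alpha\bar\rho)^2$. Equation (S1) gives $\langle f,Mf\rangle=Q(\gamma_0+\gamma_b)$. Equation (S3) gives

$$
\langle Af,M^{-1}Af\rangle\le\frac{\alpha_{\max}}{\gamma_0}\sum_{n\in B}w_n|\alpha_n|\sigma_n\le Q\,\alpha_{\max}^2\,\frac{1-\bar\rho}{\gamma_0}.
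$$

Finally, let $t$ be the random dissociation time in the absence of radiation. Emission occurs independently of the jumps, so $\rho_n=\mathbb E_n[e^{-\gamma_0t}]$. Jensen's inequality gives $\rho_n\ge e^{-\gamma_0t_n}$, and a second application gives $\bar\rho\ge e^{-\gamma_0\tau}$. In particular $1-\bar\rho\le\gamma_0\tau$. Inserting these estimates in Eq. (S4) proves the lower bound in Eq. (8).

### Upper bound

Expanding Eq. (S2) in powers of $A$ gives the moments

$$
\mathbb E[\varphi]=M^{-1}\alpha,\qquad \mathbb E[\varphi^2]=2M^{-1}AM^{-1}\alpha .
$$

Since $\sin^2(\varphi/2)\le\varphi^2/4$ for all $\varphi$, Eq. (3) implies $2k\le\langle A\rho,M^{-1}\alpha\rangle$.

The quadratic form of $M^{-1}$ is nonnegative on the vector $A\rho-\alpha/2$. Combining this with Eq. (S3),

$$
2k\le\langle A\rho,M^{-1}A\rho\rangle+\tfrac14\langle\alpha,M^{-1}\alpha\rangle
\le\frac1{\gamma_0}\sum_nw_n\alpha_n^2\,(1-\rho_n)\left(\rho_n^2+\tfrac14\right).
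$$

For $\rho\ge0$,

$$
(1-\rho)\left(\rho^2+\tfrac14\right)=\tfrac14-\rho\left(\rho-\tfrac12\right)^2\le\tfrac14 .
$$

This proves the upper bound in Eq. (8). The constant $1/8$ cannot be improved, because Eq. (5) approaches the bound when $d_n=\gamma_0$ and $\alpha_n/\gamma_0\to0$.

## S2. Level Sums for the K(5S)–$^3$He Complex

Let $Q'=\sum w_n$ and $J'=-\sum w_n\alpha_n$, with both sums over all bound levels. We find below that $J'>0$. Removing any levels with $\alpha_n\ge0$ cannot raise $Q'$ or lower $J'$, so $\Lambda\ge J'^2/Q'$. It is therefore enough to sum over all bound levels.

We evaluate these sums semiclassically, as is usual for weakly bound dimers [13]. Integrating the Boltzmann weight over momenta with negative total energy gives, for any function $g(R)$,

$$
\sum_{E_n<0}w_n\langle n|g|n\rangle\simeq\int_{V<0}4\pi R^2F(x)\,g(R)\,dR,\qquad
F(x)=e^x\,\mathrm{erf}\sqrt x-2\sqrt{x/\pi}. \tag{S5}
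$$

Here $x=-V(R)/k_BT$, and $k_BT=32.16$ meV at $100\,^\circ$C.

For the upper bound we use $\alpha_n^2\le\langle n|\alpha^2|n\rangle$. All trapped orbits lie inside the barrier, whose top is at $R\le12a_0$ for every $l$. Counting all momenta in that region overestimates their weight, so in the same approximation

$$
\sum_nw_n\alpha_n^2\le\int_0^{12a_0}4\pi R^2e^{x}\alpha(R)^2\,dR . \tag{S6}
$$

Table S-I gives the three integrals term by term. No new electronic-structure calculation or simulation is involved.

**Table S-I. Trapezoidal sums at $100\,^\circ$C.** Lengths are in $a_0$. The values of $V$ (meV) and $\nu=\alpha/2\pi$ (MHz) are rounded from the tables of Ref. [5]. We write $\delta Q=4\pi R^2F\,\Delta R$ and $\delta U=4\pi R^2e^x\nu^2\Delta R$.

| $R$ | $\Delta R$ | $V$ | $\nu$ | $\delta Q$ | $-\nu\,\delta Q$ | $\delta U$ |
|---|---|---|---|---|---|---|
| 4.2 | 0.2 | 19.3 | −3.76 | 0 | 0 | 340 |
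| 4.4 | 0.2 | −27.6 | −4.22 | 42 | 178 | 2050 |
| 4.6 | 0.2 | −52.3 | −4.58 | 174 | 799 | 5670 |
| 4.8 | 0.2 | −62.9 | −4.82 | 298 | 1439 | 9520 |
| 5.0 | 0.2 | −65.1 | −4.94 | 354 | 1747 | 11600 |
| 5.2 | 0.25 | −62.6 | −4.92 | 432 | 2126 | 14410 |
| 5.5 | 0.4 | −54.8 | −4.71 | 558 | 2631 | 18560 |
| 6.0 | 0.5 | −40.5 | −3.95 | 420 | 1661 | 12450 |
| 6.5 | 0.5 | −28.8 | −2.98 | 250 | 744 | 5780 |
| 7.0 | 0.5 | −19.9 | −2.01 | 146 | 294 | 2320 |
| 7.5 | 0.5 | −12.6 | −1.16 | 76 | 89 | 710 |
| 8.0 | 0.5 | −6.5 | −0.45 | 30 | 14 | 100 |
| 8.5 | 0.5 | −1.8 | 0.13 | 5 | −1 | 10 |
| 9 | 0.75 | 1.8 | 0.62 | 0 | 0 | 270 |
| 10 | 1 | 6.4 | 1.36 | 0 | 0 | 1900 |
| 11 | 1 | 8.6 | 1.90 | 0 | 0 | 4190 |
| 12 | 0.5 | 9.0 | 2.23 | 0 | 0 | 3410 |
| Sum | | | | 2785 | 11721 | 93290 |

Using $(2\pi\,\mathrm{MHz})^2a_0^3=5.85\times10^{-12}\,\mathrm{cm^3/s^2}$, the sums give

$$
J'^2/Q'=2.89\times10^{-7}\,\mathrm{cm^3/s^2},\qquad \sum_nw_n\alpha_n^2\le5.46\times10^{-7}\,\mathrm{cm^3/s^2}.
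$$

Simpson's rule on the finer published grid lowers the first number by about 1.5%. The curvature of the well, 118 meV$/a_0^2$, gives a vibrational quantum $\hbar\omega_v\approx25$ meV. The leading quantum correction is then of relative order $(\hbar\omega_v/k_BT)^2/24\approx3\%$.

To cover both errors, the main text lowers the first number by 10% and raises the second by 10%. These margins are estimates. The inequalities of Sec. S1 are exact within the model, while their numerical values have semiclassical accuracy.

## S3. Checks and Sensitivity of the Results

### Comparison with scattering theory

Near an isolated resonance, the singlet and triplet scattering amplitudes are $S^j=1-i\Gamma/(\epsilon-\epsilon_j+i\Gamma/2)$, up to a common phase. Here $\epsilon=E/\hbar$ and $\epsilon_1-\epsilon_0=\alpha_n$. The thermal average of the spin-exchange cross section of Ref. [5] over this resonance is

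$$
\frac{w_n}{2\pi}\int\frac{|S^1-S^0|^2}{4}\,d\epsilon
=\frac{w_n}{8\pi}\,\Gamma^2\alpha_n^2\,\frac{4\pi}{\Gamma(\Gamma^2+\alpha_n^2)}
=\frac{w_n\Gamma\alpha_n^2}{2(\Gamma^2+\alpha_n^2)} .
$$

This is the corresponding term of Eq. (5) at $\gamma_c=\gamma_0=0$, so the two rate coefficients have the same normalization.

We also checked that the tabulated couplings are $\alpha/2\pi$. For the ground state at $200\,^\circ$C the tables give $\int4\pi R^2e^x\nu\,dR=2.26\times10^4\,\mathrm{MHz}\,a_0^3$. Dividing by the $^3$He contact coupling per unit spin density, $3.40\times10^3\,\mathrm{MHz}\,a_0^3$, gives a frequency-shift enhancement factor of 6.6. Reference [5] reports 6.64.

### Dependence on the input data

Other calculations reviewed in Ref. [5] give wells as shallow as about half the one used here. Repeating Table S-I with $V$ halved gives sums of 681 and 2772 in place of 2785 and 11721, which lowers $\Lambda$ by a factor of 4.4. The resonance coefficient of Ref. [5] falls by a factor of two for the shallowest potential.

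Reference [5] also quotes a generic radiative lifetime of 10 ns. With that value, Eq. (7) gives $1.1\times10^{-16}\,\mathrm{cm^3/s}$ at $\gamma^{-1}=1$ ns and $3.1\times10^{-16}\,\mathrm{cm^3/s}$ at the optimum. A level-independent quenching rate can be included by adding it to $\gamma_0$.

### Effects outside the model

We estimate three effects separately, to second order in $\alpha$, for a level with an exponential lifetime $\gamma^{-1}$. The first two are familiar from ground-state molecules [7]. A spin flip detuned by $\omega$ has probability $\alpha_n^2\sin^2(\omega t/2)/\omega^2$. Averaging over the lifetime multiplies the resonant probability by

$$
y=\frac{\gamma^2}{\gamma^2+\omega^2}.
$$

1. **Potassium nuclear spin.** For fully polarized $^{39}$K, $S_-|2,2\rangle=\tfrac12|2,1\rangle+\tfrac{\sqrt3}{2}|1,1\rangle$. At low magnetic field only the second component is detuned, so the rate is multiplied by $(1+3y)/4$. With the atomic 5S splitting of 111 MHz [14], this factor is 0.75 at $\gamma^{-1}=1$ ns. It never falls below $1/4$.

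2. **Spin rotation.** Let the electron precess at frequency $\omega$ about the rotation axis. For an unpolarized nucleus,
$$
\Delta\langle I_a\rangle=-\frac{i\alpha_n^2}{4}\int_0^t\!dt_1\!\int_0^{t_1}\!dt_2\;\epsilon_{abc}\,\langle[S_b(t_1),S_c(t_2)]\rangle .
$$
For electron polarization along the axis, precession multiplies the integrand by $\cos\omega(t_1-t_2)$. For polarization across it, the factor is $(\cos\omega t_1+\cos\omega t_2)/2$. After the lifetime average these become $y$ and $y^2$, and the isotropic average is $(y+2y^2)/3$. At $\gamma=2\omega$ this equals 0.69. Multiplying by $\Lambda/2\gamma$ gives the estimate $0.17\Lambda/\omega$ in the main text.

3. **Replacement of the bound helium.** Suppose an incoming atom takes the place of the bound one at a rate $\gamma_x$. The molecular population is unchanged. Fresh nuclei enter it at the rate $\gamma+\gamma_x$, and each flips with probability $\alpha_n^2/2(\gamma+\gamma_x)^2$. The coefficient is therefore multiplied by $\gamma/(\gamma+\gamma_x)$. Such encounters are among the close collisions already counted in the hard-sphere estimate of $a$.
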